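\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,mathtools,enumitem,geometry,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\upbd}{\widehat{\mathrm{BD}}}
\newcommand{\homo}{\xrightarrow{\times}}
\newcommand{\cohomo}{\xrightarrow{\circ}}
\newcommand{\fhR}{\mathcal{R}^\urcorner}
\newcommand{\fcR}{\mathcal{R}^\llcorner}
\newcommand{\flow}{\rightsquigarrow}
\DeclareMathOperator{\crit}{Crit}
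\DeclareMathOperator{\rt}{root}

\title{An exact criterion for topological simplification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A \emph{topological simplification} removes chosen birth-death pairs of a discrete Morse function and keeps the other pairs and their values. Leśkiewicz, Furmanek, Lipiński and Morozov showed that one pair can be removed if its forbidden regions are disjoint and its cells are joined by a unique gradient path. We give a necessary and sufficient condition for removing an arbitrary set of pairs, over any field, without exchanging birth and death cells. We also determine the least perturbation that the removal requires. The condition can be tested in polynomial time, and it holds for some sets in which no pair can be removed alone. For one pair over $\ZZ_2$ it gives the converse of the earlier theorem. If birth and death cells may be exchanged, then deciding whether one pair can be removed is NP-complete, already on the $2$-sphere.
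\end{abstract}

\section{Introduction}

In Forman's discrete Morse theory~\cite{Forman}, two critical cells joined by a unique gradient path can be cancelled by reversing that path. Hersh~\cite{Hersh} gave a sufficient condition for reversing several such paths at once. Neither result controls the persistence pairing~\cite{ELZ} of the cells that remain.

On surfaces, all pairs of small persistence can be removed with such control~\cite{EMP}, and with optimal error~\cite{BLW}. In any dimension, the pairs in a down set of the depth poset can be cancelled algebraically without disturbing the others~\cite{Depth}, but this operation changes the complex.

The closest earlier work is that of Leśkiewicz, Furmanek, Lipiński and Morozov~\cite{LFLM}. Building on~\cite{Depth,BigSteps}, they attach to a pair $\alpha$ two \emph{forbidden regions} in the plane of the persistence diagram. Their main theorem~\cite[Theorem~1]{LFLM} says that, over $\ZZ_2$, the pair can be removed if these regions are disjoint and exactly one gradient path joins its cells. The function then changes by at most the lifetime of $\alpha$. They ask whether the criterion is exhaustive, whether it can be weakened by temporarily moving other pairs, and which pairs can be cancelled in parallel.

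We address these questions by characterizing the sets of pairs that can be removed. Call a removal \emph{type-preserving} if the new function has the same death cells as the old one, including those in pairs of lifetime zero. Every removal obtained by reversing paths from death cells to birth cells is type-preserving. This includes any number of runs of the algorithm in~\cite{LFLM}.

Two notions have to be extended from a pair to a set $S$. The gradient path becomes a \emph{linkage}: a family of disjoint gradient paths joining the death cells of $S$ to its birth cells, not necessarily as persistence pairs them. The forbidden regions become two \emph{forbidden subspaces} at each point of the plane, and their disjointness becomes orthogonality (Definition~\ref{def:orth}).

\begin{theorem}\label{thm:main}
Let $h$ be a discrete Morse function on a Lefschetz complex over a field, and let $S$ be any set of off-diagonal birth-death pairs. A type-preserving removal of $S$ exists if and only if
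\begin{enumerate}[label=(\roman*)]
\item $S$ has exactly one linkage,
\item after this linkage is reversed, $h(y)>h(x)$ whenever a gradient path leads from a critical cell $y$ to a critical cell $x$, and
\item the forbidden subspaces of $S$ are orthogonal.
\end{enumerate}
All such removals $h'$ have the same gradient, and the infimum of $\|h-h'\|_\infty$ over them is given by~\eqref{eq:delta}. The conditions can be tested, and $h'$ constructed, with polynomially many arithmetic operations.
\end{theorem}

This goes beyond repeated use of the one-pair theorem. Example~\ref{ex:fib} gives functions with arbitrarily many pairs, all of which can be removed together and none of which can be removed alone. For one pair we obtain a converse, with the optimal error. Write $b_\alpha$ and $d_\alpha$ for the birth and death values of $\alpha$.

\begin{theorem}\label{thm:single}
Over $\ZZ_2$, an off-diagonal pair $\alpha$ has a type-preserving removal if and only if its forbidden regions are disjoint and exactly one gradient path joins its cells. In that case the infimum of $\|h-h'\|_\infty$ over these removals equals
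\[
\max\Big\{\frac{d_\alpha-b_\alpha}{2},\ h^--b_\alpha,\ d_\alpha-h^+\Big\}\;<\;d_\alpha-b_\alpha .
\]
Here $h^-$ is the largest value of a critical cell outside $\alpha$ that is reachable from the death cell, and $h^+$ is the smallest value of a critical cell outside $\alpha$ from which the birth cell is reachable. We set $\max\emptyset=-\infty$ and $\min\emptyset=+\infty$.
\end{theorem}

If the cells have only two consecutive dimensions, as in a graph, then every removal is type-preserving. One would like to drop the restriction in general. Our last result shows that both hypotheses of~\cite{LFLM} then cease to be necessary, and that no exact polynomial-time criterion exists unless $\mathrm P=\mathrm{NP}$.

\begin{theorem}\label{thm:hard}
Over $\ZZ_2$, it is NP-complete to decide whether a given pair $\alpha$ has a removal, not necessarily type-preserving. This holds in each of the following cases:
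\begin{enumerate}[label=(\alph*)]
\item the complex is a triangulated $2$-sphere, and exactly one gradient path joins the cells of $\alpha$;
\item the complex is a $2$-dimensional simplicial complex, and the forbidden regions of $\alpha$ are disjoint.
\end{enumerate}
In each case, there are removable pairs for which the other hypothesis fails.
\end{theorem}

Related hardness results concern minimizing the number of critical cells~\cite{JP} or the number of extrema of an imprecise terrain~\cite{GKLS}. In Theorem~\ref{thm:hard}, the surviving critical cells and their values are prescribed.

Our proofs do not follow a pair through transpositions, as is done in~\cite{LFLM}. They use the fact that cancelling pairs in a boundary matrix amounts to deleting rows and columns of an inverse matrix. In particular, they do not rely on the main theorem of~\cite{LFLM}.

\section{Preliminaries}

We mostly follow the terminology of~\cite{LFLM}, but work over a field $\FF$. The three lemmas of this section are standard in substance, and we prove them in Appendix~\ref{app:proofs}.

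\begin{definition}
A \emph{Lefschetz complex} is a finite set $X$ of cells, graded by dimension, with a matrix $D\in\FF^{X\times X}$ such that $D^2=0$ and $D[x,y]\ne0$ only if $\dim y=\dim x+1$. If $D[x,y]\neq 0$, then $x$ is a \emph{facet} of $y$.

A \emph{discrete Morse function} (dMf) is a map $h\colon X\to\RR$ such that $h(x)\le h(y)$ whenever $x$ is a facet of $y$, and each nonempty fibre is one cell or a cell together with one of its facets.
\end{definition}

\paragraph{Pivots.}
Let $Y$ be a matrix with linearly ordered rows and columns. The \emph{low} of a nonzero column is its last nonzero row. The \emph{lazy reduction} treats the columns from left to right. While the current column has the same low as an earlier reduced column, it subtracts the multiple of that column which clears the low. The result is a factorization $Y=RU$, where $U$ is unit upper triangular and records the multiples. The \emph{pivots} of $Y$ are the positions of the lows of $R$.

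A \emph{corner} of $Y$ is the submatrix on a final segment of the rows and an initial segment of the columns. By the pairing lemma~\cite{Vineyards},
\begin{equation}\label{eq:rank}
\text{the rank of each corner equals the number of pivots in it.}
\end{equation}
By inclusion and exclusion, this property determines the pivots. Hence they do not change when $Y$ is multiplied on either side by an invertible upper triangular matrix.

If $Y=\left(\begin{smallmatrix}Y_{11}&Y_{12}\\Y_{21}&Y_{22}\end{smallmatrix}\right)$ up to reordering and $Y_{11}$ is invertible, the \emph{Schur complement} of $Y_{11}$ is $Y_{22}-Y_{21}Y_{11}^{-1}Y_{12}$. It inherits the orders of $Y$. We write it as $Y/S$ when $Y_{11}$ consists of the rows and columns of a set $S$ of pivots. We use two classical facts~\cite{Zhang}. First, Schur complements may be taken in stages. Second, if $A$ is invertible and indexed by $S\sqcup T$, then $A[S,S]$ is invertible exactly when $A^{-1}[T,T]$ is, and in that case
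\begin{equation}\label{eq:jacobi}
(A/S)^{-1}=A^{-1}[T,T].
\end{equation}

\begin{lemma}\label{lem:trim}
Let $A$ be the submatrix of $Y$ on the rows and columns that contain pivots. Then $A$ has the same pivots as $Y$, and is therefore invertible. If $Y'$ is a submatrix of $Y$ containing $A$, and $S$ is a set of pivots with $A[S,S]$ invertible, then $Y'/S$ and $A/S$ have the same pivots.
\end{lemma}

\paragraph{Pairs and relations.}
Order the cells of each dimension by $h$. The \emph{birth-death pairs} of dimension $k$ are the pivots $\alpha=(\alpha^\circ,\alpha^\times)$ of the block $D_{k+1}$, whose rows are the $k$-cells and whose columns are the $(k+1)$-cells. No cell lies in two pairs~\cite{ELZ,Depth}. We put $b_\alpha=h(\alpha^\circ)$ and $d_\alpha=h(\alpha^\times)$, and write $\upbd(h)$ for the set of \emph{off-diagonal} pairs, those with $b_\alpha<d_\alpha$.

The coboundary matrix is the transpose of $D_{k+1}$ with both orders reversed. By~\eqref{eq:rank} it gives the same pairs. Let $RU$ and $R^\perp U^\perp$ be the lazy factorizations of the two matrices. For distinct pairs of the same dimension, write
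\[
\beta\homo\alpha\ \text{ if }U[\beta^\times,\alpha^\times]\ne0,
\qquad
\gamma\cohomo\alpha\ \text{ if }U^\perp[\gamma^\circ,\alpha^\circ]\ne0 .
\]
Say that $\beta$ is \emph{nested} in $\alpha$ if $b_\alpha<b_\beta$ and $d_\beta<d_\alpha$. Each step of the reduction uses an earlier column and moves the low to an earlier row. So a pair related to $\alpha$ in either way is nested in $\alpha$.

\paragraph{Gradients.}
A \emph{vector field} $\cV$ partitions $X$ into \emph{blocks}. A block is either a single \emph{critical} cell or a \emph{vector} $(x,y)$, whose \emph{tail} $x$ is a facet of its \emph{head} $y$. The digraph of $\cV$ has an arc from each cell to each of its facets, except that the arc of a vector runs from tail to head. We write $y\flow x$ if a path of positive length leads from $y$ to $x$, and call $\cV$ a \emph{gradient} if there is no closed path. The fibres of a dMf $h$ form a gradient $\cV_h$.

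No two arcs of vectors are consecutive on a path. Consequently, a closed path, or a path between critical cells of consecutive dimensions, alternates between arcs of vectors and other arcs.

A \emph{chain} is a sequence of cells in which each step goes to a facet or stays within a block. Write $y\succeq x$ if there is a chain from $y$ to $x$.

\begin{lemma}\label{lem:order}
For a gradient, $\succeq$ induces a partial order on the blocks. For distinct critical cells, $y\succeq x$ if and only if $y\flow x$.
\end{lemma}

The dMfs with gradient $\cV$ are thus the injective order-preserving functions on its blocks.

Let $\cV$ be a gradient, and delete from $D_{k+1}$ the rows that are heads and the columns that are tails. In what remains, the block on tails and heads is triangular in a suitable order and has nonzero diagonal. Its Schur complement is the \emph{Morse boundary matrix} $\partial$, indexed by critical cells. Expanding the inverse as a finite geometric series shows that $\partial[x,y]$ is the usual weighted count of paths from $y$ to $x$.

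\begin{lemma}[{cf.~\cite{Depth,LFLM}}]\label{lem:morse}
The pairs of $h$ with lifetime zero are the vectors of $\cV_h$. The off-diagonal pairs are the pivots of the Morse boundary matrices of $\cV_h$. The relations among them are the same whether computed from $D$ or from $\partial$.
\end{lemma}

\begin{definition}[Removal]
Let $S\subseteq\upbd(h)$. The \emph{surviving} cells are the critical cells of $\cV_h$ that lie in no pair of $S$. A \emph{removal} of $S$ is a dMf $h'$ on $X$ whose critical cells are exactly the surviving cells, which agrees with $h$ on them, and which satisfies $\upbd(h')=\upbd(h)\setminus S$. It is \emph{type-preserving} if $h$ and $h'$ have the same death cells.
\end{definition}

By Lemma~\ref{lem:morse}, a removal is type-preserving exactly when its heads are the heads of $\cV_h$ together with the death cells of $S$. This is automatic if $X$ has only two consecutive dimensions, because the heads are then the non-critical cells of the upper dimension.

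\begin{definition}[Forbidden regions]\label{def:regions}
For $S\subseteq\upbd(h)$, let
\begin{align*}
\fhR(S)&=\bigcup_\beta\,(-\infty,b_\beta]\times(-\infty,d_\beta]\ \cup\ \bigcup_x\,(-\infty,h(x)]^2,\\
\fcR(S)&=\bigcup_\gamma\,[b_\gamma,\infty)\times[d_\gamma,\infty)\ \cup\ \bigcup_y\,[h(y),\infty)^2 .
\end{align*}
The unions run over pairs $\beta,\gamma\in\upbd(h)\setminus S$ and surviving cells $x,y$ such that, respectively, $\beta\homo\alpha$, $\gamma\cohomo\alpha$, $\alpha^\times\flow x$ or $y\flow\alpha^\circ$ for some $\alpha\in S$.
\end{definition}

For $S=\{\alpha\}$, the regions of~\cite{LFLM} also contain the quadrants $(-\infty,b_\alpha]^2$ and $[d_\alpha,\infty)^2$ if the cells of $\alpha$ are joined by a path. Neither quadrant meets the opposite region, so the two notions of disjointness agree.

\section{Relations and the pairing after cancellation}\label{sec:algebra}

Fix a dimension $k$. Let $P$ be the set of off-diagonal pairs of dimension $k$, and split it as $P=S\sqcup T$. Write $\gamma\le\beta$ if $b_\gamma\le b_\beta$ and $d_\gamma\le d_\beta$. For distinct pairs both inequalities are then strict, and we write $\gamma<\beta$.

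We use three groups of invertible matrices, indexed by $P$ or by a subset of it. In $\cB$, the entry $[\beta,\gamma]$ vanishes unless $b_\beta\le b_\gamma$. In $\cD$, it vanishes unless $d_\beta\le d_\gamma$. In $\cN\subseteq\cD$, the diagonal entries are $1$, and any other entry $[\beta,\gamma]$ vanishes unless $\beta$ is nested in $\gamma$.

A matrix with rows ordered by birth and columns by death has the diagonal as its set of pivots if and only if it lies in $\cB\cD$. Indeed, reduction gives one implication and invariance of the pivots gives the other. With the two orders exchanged, the corresponding set is $\cD\cB$. This is the description of the pairing by the Bruhat decomposition; see~\cite{PT}.

Put $A[\beta,\gamma]=\partial[\beta^\circ,\gamma^\times]$. Only the pivot columns of a reduced matrix are nonzero, so the two lazy factorizations restrict to
\begin{equation}\label{eq:LU}
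A=LU=WL^*,\qquad L\in\cB,\quad L^*\in\cD,\quad U,\,W^{\mathsf T}\in\cN .
\end{equation}
Here $L[\beta,\gamma]=R[\beta^\circ,\gamma^\times]$ comes from the reduction of $\partial$. The nonzero off-diagonal entries $U[\beta,\alpha]$ and $W[\alpha,\gamma]$ are the relations $\beta\homo\alpha$ and $\gamma\cohomo\alpha$. The factorization $A=LU$ is unique, because $\cB\cap\cN=\{I\}$. The matrix $C=W^{-1}L=L^*U^{-1}$ lies in $\cB\cap\cD$. Thus
\begin{equation}\label{eq:C}
L=WC,\qquad C[\beta,\gamma]=C^{-1}[\beta,\gamma]=0\ \text{ unless }\beta\le\gamma .
\end{equation}

Call $S$ \emph{safe} if $A[S,S]$ is invertible and $A/S$ has the diagonal as its set of pivots. By~\eqref{eq:jacobi},
\begin{equation}\label{eq:safe}
S\text{ is safe}\iff A^{-1}[T,T]\in\cD\cB .
\end{equation}

\begin{definition}[Forbidden subspaces]\label{def:orth}
For $\beta\in P$, let $u_\beta$ be the row $U[\beta,S]$ and $\ell_\beta$ the column $L[S,\beta]$. Call $p=(p_1,p_2)\in\RR^2$ \emph{generic} if neither coordinate is a critical value. For such $p$, put
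\begin{align*}
NE(p)&=\{\beta\in T: b_\beta>p_1,\ d_\beta>p_2\},\\
SW(p)&=\{\beta\in T: b_\beta<p_1,\ d_\beta<p_2\},\\
NW(p)&=\{\beta\in T: b_\beta<p_1,\ d_\beta>p_2\},
\end{align*}
and define the $S\times S$ matrix
\[
\Omega(p)=\sum_{\beta\in S\cup NW(p)}\ell_\beta u_\beta .
\]
The \emph{forbidden subspaces} at $p$ are the spans of $\{u_\beta:\beta\in NE(p)\}$ and $\{\ell_\gamma:\gamma\in SW(p)\}$. We say that the forbidden subspaces of $S$ are \emph{orthogonal} if, for every generic $p$, the matrix $\Omega(p)$ is invertible and
\[
u_\beta\,\Omega(p)^{-1}\ell_\gamma=0\qquad\text{for all }\beta\in NE(p),\ \gamma\in SW(p).
\]
For a set of pairs of several dimensions, we require this in each dimension.
\end{definition}

\begin{theorem}\label{thm:safe}
A set $S\subseteq P$ is safe if and only if its forbidden subspaces are orthogonal.
\end{theorem}

\begin{proof}
The identities $U^{-1}U=I$ and $LL^{-1}=I$ give
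\begin{equation}\label{eq:blocks}
\begin{aligned}
U^{-1}[T,S]&=-U^{-1}[T,T]\,U[T,S]\,U[S,S]^{-1},\\
L^{-1}[S,T]&=-L[S,S]^{-1}L[S,T]\,L^{-1}[T,T].
\end{aligned}
\end{equation}
The matrix $\Omega_0=L[S,S]U[S,S]$ is invertible. Substituting~\eqref{eq:blocks} into $A^{-1}=U^{-1}L^{-1}$ yields
\begin{equation}\label{eq:M}
A^{-1}[T,T]=U^{-1}[T,T]\;M\;L^{-1}[T,T],\qquad M=I+U[T,S]\,\Omega_0^{-1}L[S,T].
\end{equation}
The outer factors lie in $\cD$ and $\cB$, so $S$ is safe if and only if $M\in\cD\cB$.

Order the rows of $M$ by death and its columns by birth. Its corners are the matrices
\[
M_p=M[Z\cup NE(p),\,Z\cup SW(p)],\qquad Z=NW(p).
\]
By~\eqref{eq:rank}, $M\in\cD\cB$ if and only if every $M_p$ has rank $|Z|$. If this holds, then the pivots of $M_p$ are the diagonal positions of $Z$, and $M[Z,Z]$ is invertible by Lemma~\ref{lem:trim}. Hence $S$ is safe if and only if, for every $p$, the block $M[Z,Z]$ is invertible and its Schur complement in $M_p$ vanishes.

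We have $\Omega(p)=\Omega_0+L[S,Z]U[Z,S]$. Sylvester's determinant identity gives
\[
\det M[Z,Z]=\det\Omega(p)/\det\Omega_0 .
\]
Suppose this is nonzero. The entry of the Schur complement at $\beta\in NE(p)$ and $\gamma\in SW(p)$ is
\[
u_\beta\Big(\Omega_0^{-1}-\Omega_0^{-1}L[S,Z]\,M[Z,Z]^{-1}U[Z,S]\,\Omega_0^{-1}\Big)\ell_\gamma .
\]
By the Woodbury identity, the matrix in parentheses is $\Omega(p)^{-1}$.
\end{proof}

For a single pair, orthogonality can be read from the persistence diagram.

\begin{proposition}\label{prop:one}
The set $\{\alpha\}$ is safe if and only if both of the following hold.
\begin{enumerate}[label=(\arabic*)]
\item There are no pairs $\gamma<\beta$ in $T$ with $\gamma\cohomo\alpha$ and $\beta\homo\alpha$.
\item Let $\beta_1,\dots,\beta_m\in T$ be the pairs related to $\alpha$ in both ways, in order of birth. Then $\ell_\alpha+\sum_{i\le j}\ell_{\beta_i}u_{\beta_i}\ne0$ for $j=1,\dots,m$.
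\end{enumerate}
Over $\ZZ_2$, this says that there are no $\gamma\le\beta$ in $T$ with $\gamma\cohomo\alpha$ and $\beta\homo\alpha$. Equivalently, $u_\beta\ell_\gamma=0$ for all $\gamma\le\beta$ in $T$.
\end{proposition}

\begin{proof}
Now $u_\beta$, $\ell_\gamma$ and $\Omega(p)$ are scalars. A point $p$ with $\gamma\in SW(p)$ and $\beta\in NE(p)$ exists exactly when $\gamma<\beta$. So orthogonality means that $\Omega$ never vanishes and that $u_\beta\ell_\gamma=0$ for all $\gamma<\beta$ in $T$.

Let $\beta\homo\alpha$ and $J=\{\gamma\in P:\gamma<\beta\}$. Since $\beta$ is nested in $\alpha$, we have $\alpha\notin J$. By~\eqref{eq:C}, $L[\alpha,J]=W[\alpha,J]\,C[J,J]$, and $C[J,J]$ is invertible. Hence $L[\alpha,J]=0$ if and only if $W[\alpha,J]=0$. This shows that the condition on the products $u_\beta\ell_\gamma$ is equivalent to~(1).

Assume (1). For $\beta\homo\alpha$ we then have $\ell_\beta=W[\alpha,\beta]\,C[\beta,\beta]$. So the $\beta\in T$ with $\ell_\beta u_\beta\neq0$ are precisely $\beta_1,\dots,\beta_m$. By (1), each of them is nested in the preceding one. The sets $NW(p)$ therefore cut out exactly the initial segments of this sequence. Since $\ell_\alpha\neq0$, the function $\Omega$ never vanishes if and only if (2) holds. Over $\ZZ_2$ the first sum in (2) is $1+1$, so (2) means $m=0$.
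\end{proof}

For larger sets, disjointness of the quadrants coming from relations is still sufficient.

\begin{proposition}\label{prop:regions}
Suppose there are no $\gamma\le\beta$ in $T$ and $\alpha,\alpha'\in S$ with $\beta\homo\alpha$ and $\gamma\cohomo\alpha'$. Then $S$ is safe.
\end{proposition}

\begin{proof}
Let $T_1$ consist of the $\gamma\in T$ such that $\gamma\le\beta\homo\alpha$ for some $\beta\in T$ and $\alpha\in S$. Let $T_2=T\setminus T_1$. Put
\[
E=-U[T,S]\,U[S,S]^{-1},\qquad F=-W[S,S]^{-1}W[S,T].
\]
If $E[\beta,\alpha]\ne0$, then $\beta\in T_1$ and $d_\beta<d_\alpha$. If $F[\alpha,\gamma]\ne0$, then $b_\alpha<b_\gamma$ and, by hypothesis, $\gamma\in T_2$. Since $A=WCU$, the computation in~\eqref{eq:blocks} gives
\[
A^{-1}[T,T]=U^{-1}[T,T]\;M'\;W^{-1}[T,T],\qquad
M'=\begin{pmatrix}I&E\end{pmatrix}C^{-1}\begin{pmatrix}I\\F\end{pmatrix}.
\]
It suffices to prove that $M'\in\cD\cB$.

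A nonzero term of $M'[\beta,\gamma]$ involves an entry $C^{-1}[\beta',\gamma']$ with $\beta'\le\gamma'$. Here either $\beta'=\beta$ or $E[\beta,\beta']\ne0$, and either $\gamma'=\gamma$ or $F[\gamma',\gamma]\ne0$. If $\gamma\in T_1$, then $\gamma'=\gamma$, so $d_\beta\le d_\gamma$. If $\beta\in T_2$, then $\beta'=\beta$, so $b_\beta\le b_\gamma$. In either case, equality occurs only for the nonzero term $C^{-1}[\beta,\beta]$. The two cases cannot occur together, since they would give $\beta\le\gamma\in T_1$ and hence $\beta\in T_1$.

With respect to $T_1\sqcup T_2$, we can therefore write
\[
M'=\begin{pmatrix}M_1&0\\0&I\end{pmatrix}
\begin{pmatrix}I&Y\\0&I\end{pmatrix}
\begin{pmatrix}I&0\\0&M_2\end{pmatrix},\qquad M_1\in\cD,\ M_2\in\cB .
\]
For $\beta\in T_1$ and $\gamma\in T_2$ we have $\gamma\not\le\beta$, so $d_\beta<d_\gamma$ or $b_\beta<b_\gamma$. Splitting the entries of $Y$ accordingly writes the middle factor as an element of $\cD$ times an element of $\cB$.
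\end{proof}

If no pair of $T$ is related to a pair of $S$, the hypothesis is vacuous. This is the case of down sets treated in~\cite{Depth}. It includes the set of all pairs with lifetime below a threshold.

\section{Constructing the simplification}

From now on, $S\subseteq\upbd(h)$ may contain pairs of several dimensions, and $\cV=\cV_h$.

\subsection{Reversing a linkage}

A \emph{linkage} of $S$ is a family of pairwise disjoint paths of $\cV$ that covers all cells of $S$, each path leading from a death cell of $S$ to a birth cell of $S$ of dimension one less. To \emph{reverse} it is to replace the vectors on its paths by the other arcs of these paths.

Let $\Gamma$ be the following bipartite graph. One side consists of the tails of $\cV$ and the birth cells of $S$. The other consists of the heads of $\cV$ and the death cells of $S$. A cell $x$ of the first side is adjacent to a cell $y$ of the second if $x$ is a facet of $y$. The next proof is the standard alternating-path argument for uniquely restricted matchings~\cite{GHL}; see~\cite{Zheng} for a recent use of augmenting paths in Morse cancellation.

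\begin{proposition}\label{prop:link}
Reversal is a bijection from the linkages of $S$ to the perfect matchings of $\Gamma$. A perfect matching of $\Gamma$, viewed as a vector field on $X$, is a gradient if and only if it is the only perfect matching.
\end{proposition}

\begin{proof}
The vectors of $\cV$ form a matching of $\Gamma$ that misses exactly the cells of $S$. Reversing a linkage clearly gives a perfect matching. Conversely, the symmetric difference of $\cV$ and a perfect matching consists of disjoint alternating cycles and paths. There are no cycles, since $\cV$ is a gradient. The ends of the paths are exactly the cells of $S$. Each path begins and ends with an edge outside $\cV$, so it joins opposite sides of $\Gamma$. Read from its death cell, it is a path of $\cV$. The paths thus form a linkage, and the two constructions are inverse to each other.

The closed paths of the vector field given by a perfect matching are its alternating cycles in $\Gamma$. Such a cycle exists if and only if there is a second perfect matching.
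\end{proof}

When the linkage is unique, we write $\cV'$ for the gradient obtained by reversing it, and $\succeq'$ for its order. The critical cells of $\cV'$ are the surviving cells.

\subsection{Choosing the values}

The next proposition applies to any gradient $\cV'$ and any function $h$ that is injective on $\crit(\cV')$. Say that $\cV'$ \emph{descends} if $h(y)>h(x)$ for all distinct critical cells $y\succeq' x$. By Lemma~\ref{lem:order}, this is condition (ii) of Theorem~\ref{thm:main}. Define
\begin{equation}\label{eq:delta}
\delta=\max_{y\succeq' x}\lambda(x,y)\big(h(x)-h(y)\big),\qquad
\lambda(x,y)=\begin{cases}\frac12&\text{if }x,y\notin\crit(\cV'),\\ 1&\text{otherwise.}\end{cases}
\end{equation}
The proof uses the usual envelope construction for monotone approximation; compare~\cite{BLW}.

\begin{proposition}\label{prop:values}
A dMf $h'$ with gradient $\cV'$ that agrees with $h$ on $\crit(\cV')$ exists if and only if $\cV'$ descends. In that case, the infimum of $\|h-h'\|_\infty$ over all such $h'$ is $\delta$.
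\end{proposition}

\begin{proof}
If $h'$ exists, then $y\succeq'x$ implies $h'(y)\ge h'(x)$. This gives descent. It also gives
\[
h(x)-h(y)\le|h(x)-h'(x)|+|h(y)-h'(y)|,
\]
where a term on the right vanishes if its cell is critical. Hence $\|h-h'\|_\infty\ge\delta$.

Suppose that $\cV'$ descends. Number the blocks $1,2,\dots$ along a linear extension of their order. Let $\mu(y)$ be the largest value of a critical cell $x$ with $y\succeq'x$. If there is none, let $\mu(y)$ be a fixed number below all critical values. Put $g_0=\mu$ on critical cells, and $g_0=\mu+i\eta$ on a vector with number $i$. For small $\eta>0$, the function $g_0$ is injective and order-preserving on blocks. By descent it equals $h$ on critical cells. This proves existence.

Now put $h_\pm=h$ on critical cells and $h_\pm=h\pm\delta$ elsewhere. By~\eqref{eq:delta} and descent, $y\succeq'x$ implies $h_-(x)\le h_+(y)$. So the order-preserving function
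\[
g(y)=\max\{h_-(x):y\succeq'x\}
\]
satisfies $h_-\le g\le h_+$. For small $\varepsilon>0$, the function $(1-\varepsilon)g+\varepsilon g_0$ orders the blocks lexicographically by $(g,g_0)$. It is therefore a dMf of the required kind, and its distance from $h$ is at most $\delta+O(\varepsilon)$.
\end{proof}

\subsection{Proof of the criterion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The heads of a type-preserving removal form the second side of $\Gamma$, and its remaining non-critical cells form the first. Its gradient is thus a perfect matching of $\Gamma$. By Proposition~\ref{prop:link}, condition (i) holds and the gradient is $\cV'$. Conversely, every removal with gradient $\cV'$ is type-preserving.

Assume (i). By Proposition~\ref{prop:values}, condition (ii) holds exactly when some dMf $h'$ with gradient $\cV'$ agrees with $h$ on the surviving cells. It remains to show that any such $h'$ is a removal if and only if (iii) holds.

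Fix $k$, and let $S_k$ be the set of $k$-dimensional pairs in $S$. Let $Y'$ be the Morse boundary matrix $\partial$ of $\cV$ without the rows of the death cells of $S_{k-1}$ and the columns of the birth cells of $S_{k+1}$. These rows and columns contain no pivots, so $Y'$ contains $A$.

Compute the Morse boundary matrix of $\cV'$ in two stages, first eliminating the tails and heads of $\cV$. The block on all tails and heads of $\cV'$ is invertible, and the first stage turns it into $A[S_k,S_k]$. So $A[S_k,S_k]$ is invertible, and the second stage gives $Y'/S_k$. By Lemmas~\ref{lem:morse} and~\ref{lem:trim}, the off-diagonal $k$-dimensional pairs of $h'$ are the pivots of $A/S_k$. Thus $h'$ is a removal exactly when every $S_k$ is safe. By Theorem~\ref{thm:safe}, this is (iii).

The formula for the distance follows from Proposition~\ref{prop:values}. The running time is established in Section~\ref{sec:complexity}.
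\end{proof}

To translate (ii) into forbidden regions, we need one more observation.

\begin{lemma}\label{lem:ascent}
Assume (i). If $y\succeq'x$ and $h(y)<h(x)$, then $y\succeq\alpha_1^\circ$ and $\alpha_2^\times\succeq x$ in $\cV$ for some $\alpha_1,\alpha_2\in S$.
\end{lemma}

\begin{proof}
A chain of $\cV'$ from $y$ to $x$ must meet the linkage, since $h$ does not increase along chains of $\cV$. Its part up to the first cell on the linkage is a chain of $\cV$, and so is its part from the last such cell. Extend the former along the linkage to a birth cell, and the latter backwards to a death cell.
\end{proof}

\begin{corollary}\label{cor:sets}
Over any field, a set $S$ with disjoint forbidden regions and exactly one linkage has a type-preserving removal.
\end{corollary}

\begin{proof}
Condition (iii) follows from Proposition~\ref{prop:regions} and Theorem~\ref{thm:safe}. If (ii) failed for $y$ and $x$, then Lemma~\ref{lem:ascent} would place the point $(h(y),h(y))$ in both regions.
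\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
Write $\alpha=(s,t)$. Condition (i) says that there is a unique path $\rho$ from $t$ to $s$, and we assume this. If the regions are disjoint, Corollary~\ref{cor:sets} gives the removal. Conversely, assume (ii) and (iii).

Let $\rho=(y_0,x_0,\dots,y_m,x_m)$, with $y_0=t$ and $x_m=s$. The new vectors are $(x_i,y_i)$, and $x_{i-1}$ is a facet of $y_i$. Hence each cell of $\rho$ is $\succeq'$ every earlier one. Let $y\flow s$ in $\cV$ with $y$ surviving, and let $p$ be the first cell of $\rho$ on such a path. Let $t\flow x$ in $\cV$ with $x$ surviving, and let $q$ be the last cell of $\rho$ on such a path. These two paths give, respectively,
\begin{equation}\label{eq:pq}
y\succeq'p\succeq't\qquad\text{and}\qquad s\succeq'q\succeq'x .
\end{equation}
Suppose $h(y)\le h(x)$. Then $h(p)<h(y)\le h(x)<h(q)$, so $p$ comes after $q$ on $\rho$, and $y\succeq'p\succeq'q\succeq'x$. This contradicts Lemma~\ref{lem:order} if $x=y$, and (ii) otherwise. Thus $h^-<h^+$.

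We now compare the quadrants in Definition~\ref{def:regions}. Those of cells $x$ and $y$ are disjoint because $h^-<h^+$. Those of pairs $\beta$ and $\gamma$ are disjoint by Proposition~\ref{prop:one}. If $\beta\homo\alpha$, then the low $x$ of the unreduced column $\partial[\,\cdot\,,t]$ satisfies $t\flow x$ and $h(x)\ge b_\beta>b_\alpha$. Hence $b_\beta\le h^-<h^+$, and the quadrant of $\beta$ misses that of every $y$. Dually, $\gamma\cohomo\alpha$ implies $d_\gamma\ge h^+>h^-$, and the quadrant of $\gamma$ misses that of every $x$. So the regions are disjoint.

It remains to evaluate~\eqref{eq:delta}. The relations $s\succeq't$ and~\eqref{eq:pq} show that $\delta$ is at least the stated maximum. Conversely, let $y\succeq'x$ with $h(y)<h(x)$. By Lemma~\ref{lem:ascent}, $h(y)\ge b_\alpha$ and $h(x)\le d_\alpha$. Moreover, $h(y)\ge h^+$ if $y$ is a surviving cell, and $h(x)\le h^-$ if $x$ is. This gives the opposite inequality. Finally, $h^-<d_\alpha$ and $h^+>b_\alpha$, so $\delta<d_\alpha-b_\alpha$.
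\end{proof}

\begin{example}\label{ex:fib}
Over $\ZZ_2$, take $k$-cells $x_1,\dots,x_5$ and $(k+1)$-cells $y_1,\dots,y_5$. Let the boundary of $y_i$ be $x_i+x_{i-1}+x_{i-2}$, omitting terms with nonpositive index. Put $h(y_i)=-i$ and $h(x_i)=-i-2$. The vectors are $(x_i,y_{i+2})$ for $i\le3$. The numbers of paths between the critical cells are
\[
\begin{array}{c|cc}
 & y_2&y_1\\\hline
x_5&3&2\\
x_4&5&3
\end{array}
\]
so the off-diagonal pairs are $(x_4,y_2)$ and $(x_5,y_1)$.

No two critical cells are joined by a unique path. The cancellation theorems of~\cite{Forman,Hersh,LFLM} therefore do not apply. Since the complex has only two dimensions, Theorem~\ref{thm:single} shows that neither pair has any removal. Yet $h'(x_i)=h'(y_i)=i$ is a type-preserving removal of both, so together they satisfy (i)--(iii). Disjoint copies with shifted values give examples with arbitrarily many pairs.
\end{example}

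\section{Removals that change the death cells}

We now prove Theorem~\ref{thm:hard}. The problem is in NP. Given the new gradient, we can check its critical cells, acyclicity, descent and pivots. This suffices by Proposition~\ref{prop:values} and Lemma~\ref{lem:morse}.

We reduce from \emph{planar monotone 3-SAT}, which is NP-complete~\cite{dBK}. An instance is a formula $\Phi$ whose clauses have at most three literals, all positive or all negative. It comes with a planar drawing of its variable-clause graph. The $r$ variables lie on a horizontal line, the positive clauses and their edges lie above it, and the negative ones lie below it. We encode an assignment by a path through a sequence of two-way choices, a device familiar from~\cite{EIS}.

\subsection{The sphere and the function}

The graph $G$ has vertices $o,s,u,v$ and $j_0,\dots,j_r$. For the $i$-th variable it has the \emph{literals} $x_i,\bar x_i$ and a vertex $z_i$. For each clause $\kappa$ it has vertices $\kappa$ and $w_\kappa$. Its edges are:
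\begin{itemize}
\item the edges from each of $x_i,\bar x_i$ to each of $j_{i-1},z_i,j_i$;
\item the edges from each clause $\kappa$ to its literals;
\item the edges $vj_r$, $vs$ and $vu$;
\item the edges $\kappa w_\kappa$, $oj_0$, $uj_r$, $j_{i-1}z_i$ and $sx_r$, which will be critical.
\end{itemize}
The graph is connected and planar. To draw it, replace the $i$-th variable by the cycle $j_{i-1}x_ij_i\bar x_i$, with $x_i$ on top and $z_i$ inside. Run the path $j_rvsx_r$ alongside the edge $j_rx_r$, and the path $j_ruv$ alongside $j_rv$. The vertices $o$ and $w_\kappa$ are leaves.

In each face, with boundary walk $a_1,\dots,a_m$, insert new vertices $f_1,\dots,f_m,f_*$, called \emph{fillers}. Add the triangles $a_ia_{i+1}f_i$, $a_{i+1}f_if_{i+1}$ and $f_if_{i+1}f_*$, with indices modulo $m$. We obtain a triangulated sphere $K$ in which $G$ is an induced subgraph. Assign the edge $a_if_i$ to $f_i$, and the edge $f_1f_*$ to $f_*$.

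Fix a triangle $\tau$ and form the list
\begin{multline*}
o,\ s,\ u,\ z_1,\dots,z_r,\quad (w_\kappa,\ \kappa w_\kappa)_\kappa,\quad j_0,\ oj_0,\quad uj_r,\\
j_0z_1,\dots,j_{r-1}z_r,\quad sx_r,\quad \text{fillers and their edges},\quad \tau .
\end{multline*}
Each filler is directly followed by its edge, and $f_*$ is the last filler of its face. The \emph{prescribed value} of a listed cell is its position. The \emph{prescribed pairs} are
\[
(w_\kappa,\kappa w_\kappa),\quad (j_0,oj_0),\quad (u,uj_r),\quad (z_i,j_{i-1}z_i),\quad (s,sx_r),
\]
together with each filler and its edge.

A gradient on a simplicial complex matches each non-critical vertex with an edge, and so sends it to a neighbor. Iterating gives a \emph{route}, which ends at a critical vertex, the \emph{root}. The Morse boundary of a critical edge is the sum of the roots of its ends. The critical vertices and edges thus form a multigraph, the \emph{Morse graph}. By Lemma~\ref{lem:morse}, the $0$-dimensional off-diagonal pairs follow the elder rule in this graph: an edge joining two components is paired with the later of their two earliest vertices.

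\begin{lemma}\label{lem:route}
Send the unlisted vertices of $K$ along unlisted edges so that all routes end at listed vertices. Suppose that each listed edge comes after the roots of its ends, and that the resulting Morse graph is a tree. Then these routes belong to a dMf on $K$ whose critical cells are the listed cells, with their prescribed values. The same holds if $s$ and $sx_r$ are struck from the list and the other values are kept.
\end{lemma}

\begin{proof}
The edges of the routes and the listed edges form a spanning tree of $K$. The other edges therefore form a spanning tree of the dual graph. Root it at $\tau$, and match every other triangle with the edge to its parent. This gives a gradient. The only critical cells reachable from a listed edge are the roots of its ends, and $\tau$ is last in the list. So the gradient descends, and Proposition~\ref{prop:values} applies.
\end{proof}

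The initial routes are
\[
x_i,\bar x_i\mapsto z_i,\qquad j_i\mapsto x_i\ \ (0<i<r),\qquad j_r\mapsto v\mapsto s,
\]
with each clause sent to one of its literals. In the Morse graph, $\kappa w_\kappa$ attaches $w_\kappa$ to some $z_i$. Next, $oj_0$ attaches $j_0$ to $o$, and $uj_r$ attaches $u$ to $s$. The edges $j_{i-1}z_i$ and then $sx_r$ successively attach the components of $z_1,\dots,z_r,s$ to that of $o$. Finally, each filler is attached by its edge. Lemma~\ref{lem:route} gives a dMf $h$ on $K$, and its off-diagonal pairs are the prescribed ones.

\paragraph{Instance (a).} Take $K$, $h$ and $\alpha=(s,sx_r)$. Since $\rt(x_r)=z_r$, exactly one path joins the cells of $\alpha$.

\paragraph{Instance (b).} There is a collapsible $2$-dimensional simplicial complex $\Sigma$ with seven vertices and exactly one free face, an edge~\cite{ABL}. Let $X=K\cup\Sigma$, where the free edge is identified with $uv$. A collapse of $\Sigma$ matches all its triangles with edges and leaves a spanning tree $\Theta$. It matches $uv$ with a triangle $\Delta$.

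Choose an edge $e$ on the path from $u$ to $v$ in $\Theta$. Extend $\cV_h$ to $X$ by using all these edge-triangle vectors except $(uv,\Delta)$, and by routing the two trees of $\Theta-e$ to $u$ and $v$. No path leaves $K$, so the extension is a gradient. Its new critical cells are $e$ and $\Delta$. Append them to the list in this order. The gradient descends, so it comes from a dMf with these critical values.

The inclusion $K\subseteq X$ is a homotopy equivalence. Hence the last two critical cells form a pair $\alpha=(e,\Delta)$, and the other off-diagonal pairs are the prescribed ones. No critical value lies between $b_\alpha$ and $d_\alpha$. So no off-diagonal pair is related to $\alpha$, and $h^-<h^+$. The forbidden regions of $\alpha$ are therefore disjoint.

Both instances can be built in polynomial time.

\subsection{Removals and satisfying assignments}

\begin{lemma}\label{lem:yes}
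If $\Phi$ is satisfiable, then $\alpha$ has a removal in both instances.
\end{lemma}

\begin{proof}
Fix a satisfying assignment. For each $i\ge1$, send $j_i$ to the false literal of the $i$-th variable, and send that literal to $j_{i-1}$. Send the true literal to $z_i$, each clause to one of its true literals, and $v$ to $u$. In instance (a), also strike $s$ and $sx_r$ from the list and send $s$ to $x_r$.

Every $j_i$ now has root $j_0$, and every clause has some $z_i$ as its root. The edge $\kappa w_\kappa$ again attaches $w_\kappa$ to some $z_i$. The edges $oj_0$, $uj_r$ and $j_{i-1}z_i$ successively attach the components of $j_0,u,z_1,\dots,z_r$ to that of $o$. In instance (b), the edge $sx_r$ then attaches $s$. The fillers are attached as before. Lemma~\ref{lem:route} gives a dMf on $K$ with all the prescribed pairs, except for $(s,sx_r)$ in instance (a). This settles (a).

For (b), replace the vector $(v,uv)$ by the vectors of a collapse of $\Sigma$ to $u$. All routes still end, and the roots of the vertices of $K$ are unchanged. Every edge of $\Sigma$ is now matched within $\Sigma$. So a closed edge-triangle path would use only triangles of $K$ or only triangles of $\Sigma$, which is impossible. We obtain a descending gradient on $X$ with the same critical cells and the same Morse graph. Proposition~\ref{prop:values} gives the removal.
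\end{proof}

\begin{lemma}\label{lem:no}
In either instance, if $\alpha$ has a removal, then $\rt(j_r)=j_0$ for this removal, and $\Phi$ is satisfiable.
\end{lemma}

\begin{proof}
All routes in this proof refer to the removal $h'$. Every edge from $o$ or $w_\kappa$ to a non-critical vertex is critical. So these vertices are roots only of themselves.

The edge $uj_r$ is paired with $u$. Hence the earlier edges of the Morse graph connect $\rt(j_r)$ to a vertex earlier than $u$, that is, to $o$ or $s$. These earlier edges are $oj_0$ and the edges $\kappa w_\kappa$, which only attach the leaves $w_\kappa$. Therefore $\rt(j_r)\in\{j_0,s\}$. In instance (a), the vertex $s$ is not critical, so $\rt(j_r)=j_0$.

In instance (b), each triangle of $\Sigma$ is matched with one of its edges. Deleting these vectors in decreasing order of $h'$ is a sequence of elementary collapses of $\Sigma$. It must start with $uv$, and it ends at a connected graph on all vertices of $\Sigma$. The edges of this graph are non-critical and lie in no triangle of $K$, so they are matched with vertices. The two ends of such an edge have the same root. Hence $\rt(v)=\rt(u)=u$. Since $sx_r$ is critical, a route can reach $s$ only through $v$. So again $\rt(j_r)=j_0$, and the route of $j_r$ avoids $\Sigma$.

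The root of a clause $\kappa$ precedes $\kappa w_\kappa$, so it is neither $j_0$ nor a filler. As $\kappa w_\kappa$ is critical, the clause is sent to one of its literals, and the root of that literal is not $j_0$.

All vertices on the route from $j_r$ have root $j_0$. This route thus avoids the clauses and all critical vertices other than $j_0$. Once those vertices are deleted from $K$, each set $\{x_i,\bar x_i\}$ separates $j_r$ from $j_0$. For each $i$, choose one of $x_i,\bar x_i$ on the route and declare it false. No clause is sent to a chosen literal, so every clause contains a true one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Lemmas~\ref{lem:yes} and~\ref{lem:no} prove NP-hardness. The gradient of a type-preserving removal would arise by reversing a path between the cells of $\alpha$. This would give $\rt(j_r)=z_r$ in instance (a) and $\rt(j_r)=s$ in instance (b), contrary to Lemma~\ref{lem:no}. By Theorem~\ref{thm:single}, the regions therefore intersect in (a), and there is no unique path in (b). For satisfiable $\Phi$, the pair is removable nonetheless.
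\end{proof}

\section{Final algorithm and summary}

\subsection{Final algorithm}

\textbf{Input:} A dMf $h$, its gradient, the factorizations~\eqref{eq:LU}, a set $S\subseteq\upbd(h)$, and $\varepsilon>0$.
\begin{enumerate}[label=(\arabic*)]
\item While $\Gamma$ has a vertex of degree one, match it with its neighbor and delete both. Reject if vertices remain. Otherwise, the matching is $\cV'$.
\item Reject if $\cV'$ does not descend.
\item Reject if the pairs of $S$ of some dimension do not form a safe set.
\item Compute $\delta$ and construct $h'$ as in Proposition~\ref{prop:values}.
\end{enumerate}
\textbf{Output:} A type-preserving removal with $\|h-h'\|_\infty\le\delta+\varepsilon$, or the answer that no type-preserving removal exists.

\medskip
Every choice in Step~(1) is forced. Conversely, a nonempty bipartite graph with a unique perfect matching has a vertex of degree one, since otherwise an alternating walk would close into a cycle. So Step~(1) tests condition (i), and the algorithm is correct by the criterion.

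\subsection{Complexity}\label{sec:complexity}

Let $n$ be the number of cells, $N$ the number of nonzero entries of $D$, and $c$ the number of off-diagonal pairs. We count arithmetic operations and comparisons.

Step~(1) takes $O(n+N)$ operations. Descent, $\delta$ and the functions $\mu$ and $g$ are computed within the same bound, by propagating maxima of $h$ over critical and over non-critical cells along a topological order of the blocks. Sorting determines sufficiently small parameters in Proposition~\ref{prop:values}. Step~(3) takes $O(c^3)$ operations, by reducing the matrices $A/S_k$. The total is $O(N+n\log n+c^3)$.

For one pair over $\ZZ_2$, Proposition~\ref{prop:one} reduces Step~(3) to $O(c^2)$ operations. Appendix~\ref{app:update} updates the factorizations, and with them the relations, in the same time. One cancellation thus costs $O(N+n\log n+c^2)$ including the test, compared with the bound $O(cn)$ stated in~\cite{LFLM}.

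\subsection{Summary}

The criterion of~\cite{LFLM} is exhaustive for type-preserving removals of one pair. In particular, moving other pairs aside, reversing the path and restoring their values cannot remove any further pair. Theorem~\ref{thm:main} determines which sets have a simultaneous type-preserving removal. Without the restriction on types, the criterion remains exact on graphs, while in dimension two the problem is NP-complete. We leave two questions.
\begin{enumerate}[label=(\arabic*)]
\item Is unrestricted removal on surfaces fixed-parameter tractable in the number of critical cells?
\item What is the right criterion if only the persistence diagram is prescribed, so that surviving pairs may move to other cells?
\end{enumerate}

\appendix

\section{Technical proofs}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:trim}]
By~\eqref{eq:rank}, a column of $Y$ without a pivot is a combination of earlier pivot columns. Likewise, a row without a pivot is a combination of later pivot rows. The columns of $Y'/S$ are images of the columns of $Y'$ under one linear map, which annihilates the columns of $S$. So each column of $Y'/S$ outside $A/S$ is a combination of earlier columns that meet $A/S$. The analogous statement holds for rows. Deleting these columns and rows changes the rank of no corner, and hence no pivot. The first assertion is the case $Y'=Y$, $S=\emptyset$.
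\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:order}]
Let $z$ be a facet of $x$, where $x$ and $z$ lie in distinct blocks $B$ and $B'$. We claim that each cell of $B$ has a path to some cell of $B'$. For $x$, the arc to $z$ is such a path. If $x$ is a head, its tail has an arc to $x$. If $x$ is the tail of a vector $(x,y)$, then $D^2[z,y]=0$ provides a facet $x'\ne x$ of $y$ that has $z$ as a facet. There is an arc from $y$ to $x'$, and either $x'\in B'$ or there is an arc from $x'$ to $z$. This proves the claim.

Concatenating these paths, a chain from a cell $y$ to another block gives a path from $y$ to that block. A chain that leaves a block and returns to it would thus give arbitrarily long paths, which is impossible for a gradient. For distinct critical cells, $y\succeq x$ gives $y\flow x$. The converse holds because every path is a chain.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:morse}]
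If $(x,y)$ is a vector, then $x$ is the last facet of $y$, and $y$ is the first cell having $x$ as a facet. By~\eqref{eq:rank}, $(x,y)$ is a pivot, and so the reduction leaves column $y$ untouched. Conversely, two cells of equal value form a vector.

Let $Q$ be the set of vectors with $k$-dimensional tail, and $P$ the set of off-diagonal $k$-dimensional pairs. As in~\eqref{eq:LU}, the lazy reduction of $D_{k+1}$ factors its submatrix on the pivot rows and columns as $\bar A=\bar L\bar U$. Here $\bar L\in\cB$ and $\bar U\in\cN$ are indexed by $P\sqcup Q$. We have just seen that $\bar U[P,Q]=0$. Hence
\[
\bar A^{-1}[P,P]=\bar U[P,P]^{-1}\,\bar L^{-1}[P,P],
\]
and~\eqref{eq:jacobi} gives
\[
\bar A/Q=\big(\bar L^{-1}[P,P]\big)^{-1}\,\bar U[P,P]\in\cB\cN .
\]
By Lemma~\ref{lem:trim}, the pivots of $\partial$ are the elements of $P$, and $A=\bar A/Q$. Since $\cB\cap\cN=\{I\}$, the factor $U$ of $A$ equals $\bar U[P,P]$. So the homological relations agree. The same argument for the coboundary matrix treats the cohomological relations.
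\end{proof}

\section{Updating the relations}\label{app:update}

\begin{proposition}
Let $\FF=\ZZ_2$ and let $S=\{\alpha\}$ be safe. The factorizations~\eqref{eq:LU} of $A/S$ can be computed from those of $A$ in $O(c^2)$ operations.
\end{proposition}

\begin{proof}
In~\eqref{eq:M}, the matrix $M-I$ has entries $u_\beta\ell_\gamma$. By Proposition~\ref{prop:one}, they vanish for $\gamma\le\beta$. Write $M=I+E_1+E_2$, where $E_1$ keeps the entries with $b_\beta>b_\gamma$ and $E_2$ those with $b_\beta<b_\gamma$. Then $I+E_1\in\cN$ and $I+E_2\in\cB$. Since $\ell_\beta u_\beta=0$ for every $\beta\in T$, all products $E_iE_j$ vanish. So $M^{-1}=(I+E_2)(I+E_1)$. Inverting~\eqref{eq:M} gives $A/S=\hat L\hat U$, where
\[
\hat L=(L/S)(I+E_2)\in\cB,\qquad \hat U=(I+E_1)(U/S)\in\cN .
\]
By uniqueness, these are the new factors.

The Schur complements $L/S$ and $U/S$ take $O(c^2)$ operations. Row $\beta$ of $E_1(U/S)$ is
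\[
u_\beta\sum_{\gamma\in T:\ b_\gamma<b_\beta}\ell_\gamma\,(U/S)[\gamma,\,\cdot\,],
\]
so one running sum in order of birth gives all rows in $O(c^2)$ operations. The columns of $(L/S)E_2$ are found in the same way. Safety is unchanged on passing to the coboundary matrix, so the same computation updates $W$ and $L^*$.
\end{proof}

By the proof of Theorem~\ref{thm:main}, $A/S$ is the matrix $A$ of the new function in the dimension of $\alpha$. In all other dimensions, $A$ and its factors are unchanged.

\end{document}
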